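\documentclass[english]{smfbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{$T$-duality for torus fibrations with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{$T$-dualit\'e pour les fibrations en tores \`a fibres singuli\`eres}

\begin{document}
\frontmatter

\begin{abstract}
Topological $T$-duality identifies the twisted $K$-theory of a torus bundle with that of its dual. The torus fibrations of mirror symmetry are not bundles, and their singular fibers have been the obstacle to applying this result to them. We extend the $T$-duality isomorphism across semistable singular fibers, in every rank, integrally, with $H$-flux, and locally over the base.

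The proof has two parts:
\begin{itemize}
\item $T$-duality for quotients of a vector bundle by a continuous family of closed subgroups,
\item an unfolding which replaces a singular fibration by such a quotient and preserves its $K$-theory.
\end{itemize}
For Gross's dual $T^3$-fibrations with sections and trivalent discriminant we obtain $K^0(X)\cong K^1(\hat X)$ and $K^1(X)\cong K^0(\hat X)$, torsion included. There is a corresponding result in all dimensions over affine manifolds with unimodular simple singularities.
\end{abstract}

\begin{altabstract}
Nous prolongeons l'isomorphisme de $T$-dualit\'e en $K$-th\'eorie tordue aux fibrations en tores \`a fibres singuli\`eres semi-stables, en tout rang et localement sur la base. Ceci s'applique aux paires miroirs topologiques de Gross \`a discriminant trivalent.
\end{altabstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

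\section{$T$-duality and singular fibers}

\subsection{}
Let $X\to B$ and $\hat X\to B$ be bundles of $n$-dimensional tori with gerbes $c$ and $\hat c$ which are $T$-dual to each other. Then there is an isomorphism
\begin{equation}\label{eq:T}
K^*(X,c)\cong K^{*-n}(\hat X,\hat c)\ ,
\end{equation}
provided the vertical bundle is $K$-oriented. See \cite{RR,BEM,MR,BRS} for principal bundles and \cite{Bar} for bundles with monodromy.

Bunke, Schick and Spitzweck \cite{BSS} set up $T$-duality for circle bundles over stacks and proved the analog of (\ref{eq:T}) in periodic twisted cohomology. Dove and Schick \cite{DS} proved it in equivariant $K$-theory. Fixed points of circle actions are also studied in \cite{Pa}.

\subsection{}
One reason for interest in this theory, mentioned already in \cite{BSS}, is the proposal of Strominger, Yau and Zaslow \cite{SYZ} that mirror Calabi--Yau manifolds carry dual torus fibrations. Such fibrations almost always have singular fibers. These are not orbits of a group, the monodromy around them has infinite order, and dual singular fibers need not be homotopy equivalent. The results above do not apply to them. Dove and Schick describe the application of topological $T$-duality in this setting as a wide open problem \cite[Sec.~1]{DS}. Treumann \cite[Sec.~3]{Tr} locates the difficulty in the extension of the Poincar\'e bundle over the singular fibers.

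\subsection{}
We extend (\ref{eq:T}) to \emph{semistable} fibrations. Their discriminant is a finite union of closed sets $\Delta_i$. Along $\Delta_i$ we are given a vanishing cycle $a_i$ and a character $m_i$ of the fiber, and the local monodromy lies in the abelian group of matrices $1+\sum_i r_i\,a_i\otimes m_i$. A singular fiber is a torus in which the circles of direction $a_i$ are collapsed away from the kernel of $m_i$. Duality exchanges $a_i$ and $m_i$. The precise notions are Definitions \ref{def:datum}, \ref{def:twist} and \ref{def:semistable}. They include a vector bundle $V\to B$ which extends the Lie algebras of the smooth fibers.

\begin{theorem}[Theorem \ref{thm:main}]
Let $(X,c)$ and $(\hat X,\hat c)$ be $T$-dual semistable torus fibrations of rank $n$ over $B$. For all locally closed $Z\subseteq B$ there are compatible isomorphisms
$$K^*(X_Z\times_BV^*,c)\cong K^*(\hat X_Z,\hat c)$$
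which agree with the $T$-duality isomorphism of torus bundles away from the discriminant. A $\Spinc$-structure on $V$ turns them into isomorphisms $K^*(X_Z,c)\cong K^{*-n}(\hat X_Z,\hat c)$.
\end{theorem}

Neither fibration needs to have a section, and both gerbes may be non-trivial. A holomorphic relative of this statement for genus one fibrations is due to Donagi and Pantev \cite{DP}.

\section{Topological mirror symmetry}

\subsection{}
Mirror Calabi--Yau threefolds are expected to satisfy
\begin{equation}\label{eq:mirror}
K^0(X)\cong K^1(\hat X)\ ,\qquad K^1(X)\cong K^0(\hat X)\ .
\end{equation}
Batyrev and Kreuzer \cite{BK} checked this case by case for hypersurfaces in toric fourfolds. Gross \cite{G2} showed that dual simple $T^3$-fibrations with sections and $H^1=0$ exchange even and odd cohomology after $2$ is inverted. Treumann \cite{Tr} proved (\ref{eq:mirror}) by $T$-duality for certain flat threefolds, which have no singular fibers. He raised the case of the singular fibrations that Gross constructed and dualized in \cite{G3}.

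\begin{theorem}[Theorem \ref{thm:gross}]
Let $X$ and $\hat X$ be dual $T^3$-fibrations with sections and oriented fibers over a closed oriented three-manifold, with singular fibers of Gross's generic, positive and negative types. Then (\ref{eq:mirror}) holds, and it holds over every locally closed subset of the base.
\end{theorem}

\subsection{}
In higher dimensions the natural bases are the integral affine manifolds with simple singularities of Gross and Siebert \cite{GS}. Theorem \ref{thm:simple} gives the $T$-duality isomorphism for explicit compactifications of their dual torus bundles when the monodromy simplices are unimodular.

The isomorphism also has the behavior predicted in \cite{G1}: it turns translation by a section into tensoring with a line bundle (Proposition \ref{prop:translation}).

\subsection{}
We do not treat non-abelian local monodromy, which occurs at the four-valent vertices of \cite{G3}. We also exclude non-unimodular singularities, which lead to orbifolds.

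Our results concern topological fibrations. Gross \cite{G3} identified a dual pair of such fibrations with the quintic and its mirror. A general comparison of topological compactifications with the Gross--Siebert families is announced in \cite{RZ}. We neither use nor prove such a comparison.

\section{Families of closed subgroups}

\subsection{}
Instead of extending the Poincar\'e bundle, we change the fibration. Consider a nodal fiber over $0\in\R^2$. The lattice over $b\neq0$ is generated by $(1,0)$ and $(\vartheta,1)$, where $2\pi\vartheta=\arg b$. It has no limit as $b\to0$.

Introduce a real parameter $t$ and rescale the two coordinate axes. As $b\to0$, let the first factor tend to $0$ if $t\le0$, and let the second tend to $\infty$ if $t\ge0$. Now the lattices converge as closed subgroups of $\R^2$. Up to scale the limits are
$$\R\times\Z\quad(t<0)\ ,\qquad \R\times0\quad(t=0)\ ,\qquad \Z\times0\quad(t>0)\ .$$
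The quotients are a circle, a line and a cylinder. Together they have the $K$-theory of the product of the nodal fiber with $\R$. Passing to annihilators exchanges the circle with the cylinder and preserves the line.

\subsection{}
We use one such parameter for each $\Delta_i$. The result is a space $\cX=V/H$ over $B\times\R^I$, where $H$ is a continuous family of closed subgroups. We call it the \emph{unfolding} of $X$. It has the twisted $K$-theory of $X\times\R^I$, and the unfolding of $\hat X$ is $V^*/H^\perp$. The unfolding is the new ingredient of this paper.

Once the fibers are homogeneous, established methods apply. The use of crossed products and of Connes' Thom isomorphism for $T$-duality comes from \cite{RR,MR}. Crossed products with continuously varying stabilizers were analyzed by Raeburn and Williams \cite{RW}, and Chapter \ref{ch:subgroups} is a version with explicit cocycles of this circle of ideas. Our two deformations are modeled on the tangent groupoid \cite[II.5]{Co2} and on the deformation to the normal cone. Technical tools are collected in Chapter \ref{ch:tools}.

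\chapter{Semistable torus fibrations}

\section{Picard--Lefschetz data}

\subsection{}
Throughout, $B$ is a compact metric space of finite covering dimension. We write $X_Z$ for the part of a space $X\to B$ over $Z\subseteq B$. All $K$-theory is $\Z/2$-graded and has compact supports. We put $e(r):=\exp(2\pi\sqrt{-1}\,r)$. The annihilator of a subgroup $H$ of a vector space is $H^\perp:=\{\xi\mid\pair{\xi}{H}\subseteq\Z\}$.

Let $(\Delta_i)_{i\in I}$ be a finite family of non-empty closed subsets of $B$. We set $I_b:=\{i\mid b\in\Delta_i\}$ and $B_0:=B\setminus\bigcup_i\Delta_i$.

\begin{ddd}\label{def:datum}
A Picard--Lefschetz datum of rank $n$ consists of a real vector bundle $V\to B$ of rank $n$, a compact subspace $\tilde B$ of the bundle of lattices in the fibers of $V$ which maps onto $B$, and continuous sections $a_i$ of $V$ and $m_i$ of $V^*$ over an open neighborhood $N_i$ of $\Delta_i$. We require the following.
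\begin{enumerate}
\item For every $\Lambda\in\tilde B$ over $N_i$ we have $a_i\in\Lambda$ and $m_i\in\Lambda^*$. For all $i,i'$ we have $\pair{m_{i'}}{a_i}=0$ on $N_i\cap N_{i'}$.
\item Any two lattices in $\tilde B_b$ differ by an element of $1+\fn_b$, where $\fn_b:=\sum_{i\in I_b}\R\,a_i\otimes m_i\subseteq\mathrm{End}(V_b)$.
\item For $\Lambda\in\tilde B_b$ and $S\subseteq I_b$, the groups $\sum_{i\in S}\Z a_i$ and $\sum_{i\in S}\Z m_i$ are direct summands of $\Lambda$ and $\Lambda^*$.
\end{enumerate}
The dual datum consists of $V^*$, the dual lattices, and the pairs $(m_i,a_i)$.
\end{ddd}

The product of any two elements of $\fn_b$ vanishes. Over $B_0$ there is exactly one lattice in each fiber. We allow repetitions and linear relations among the $a_i$ and among the $m_i$. The lattices form a locally trivial bundle over $\tilde B$, in which $a_i$ and $m_i$ are locally constant. Proposition \ref{prop:extension} produces a datum from a local system on $B_0$ with suitable local monodromy.

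\subsection{}
For $J,R\subseteq I_b$ let $A_J$ be the real span of $(a_i)_{i\in J}$ and $M_R$ the real span of $(m_i)_{i\in R}$. For $\Lambda\in\tilde B_b$ we define
$$G(J,R):=A_J+(\Lambda\cap M_R^\perp)\subseteq V_b\ .$$

\begin{lem}\label{lem:G}
The subgroup $G(J,R)$ is closed and has annihilator $M_R+(\Lambda^*\cap A_J^\perp)$. If $J\cup R=I_b$, then it does not depend on $\Lambda\in\tilde B_b$.
\end{lem}
\begin{proof}
The subspaces $A_J\subseteq M_R^\perp$ are rational. Hence the group is closed, and its annihilator is $A_J^\perp\cap(\Lambda^*+M_R)=M_R+(\Lambda^*\cap A_J^\perp)$. For the last assertion note that $\fn_b$ maps $M_R^\perp$ to $A_{I_b\setminus R}\subseteq A_J$.
\end{proof}

We abbreviate $G_S:=G(I_b\setminus S,S)$. If $S'\subseteq S$, then $G_S\subseteq G_{S'}$.

\section{Twists and gerbes}

\subsection{}
Let $\cV$ be the sheaf of continuous sections $v$ of $V$ such that, for every $i$, the function $\pair{m_i}{v}$ vanishes near $\Delta_i$. Let $L\subseteq\cV$ consist of the sections which lie in all lattices of $\tilde B$. The dual datum gives sheaves $\hat L\subseteq\hat\cV$.

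\begin{ddd}\label{def:twist}
A twist consists of a finite open covering $(U_j)$ of $B$, sections $v_{jk}\in\cV(U_{jk})$ and $\hat v_{jk}\in\hat\cV(U_{jk})$, and continuous maps $\theta_{jkl}\colon U_{jkl}\to U(1)$ such that
$$\lambda_{jkl}:=v_{jk}+v_{kl}-v_{jl}\in L\ ,\qquad\hat\lambda_{jkl}:=\hat v_{jk}+\hat v_{kl}-\hat v_{jl}\in\hat L\ ,$$
\begin{equation}\label{eq:theta}
\theta_{klr}\,\theta_{jkr}=\theta_{jkl}\,\theta_{jlr}\,e(\pair{\hat\lambda_{klr}}{v_{jk}})\ .
\end{equation}
We normalize by $v_{jj}=0$, $\hat v_{jj}=0$ and $\theta_{jjk}=\theta_{jkk}=1$.
\end{ddd}

Since $\cV$ and $\hat\cV$ are fine, every pair of classes in $H^2(B;L)\times H^2(B;\hat L)$ has the form $([\lambda],[\hat\lambda])$. The cocycle $e(\pair{\hat\lambda_{klr}}{v_{jk}})$ represents their cup product, up to sign. So a pair of classes comes from a twist exactly if its cup product in $H^4(B;\Z)$ vanishes. This is the usual condition for a $T$-duality diagram \cite{BRS,Bar}.

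\subsection{}
We glue the torus bundles $V/\Lambda$ and $V^*/\Lambda^*$ over the sets $\tilde B_{U_j}$ by
\begin{equation}\label{eq:glue}
x_j=x_k+v_{jk}\ ,\qquad\xi_j=\xi_k+\hat v_{jk}\ .
\end{equation}
We denote the first of the resulting bundles by $\tilde X\to\tilde B$. The two bundles carry the cochains
\begin{equation}\label{eq:gerbes}
c_{jkl}:=\theta_{jkl}\,e(\pair{\hat\lambda_{jkl}}{x_j})\ ,\qquad
\hat c_{jkl}:=\theta_{jkl}\,e(\pair{\hat v_{kl}}{v_{jk}}+\pair{\xi_l}{\lambda_{jkl}})\ .
\end{equation}
By substituting (\ref{eq:glue}) one sees that the cocycle condition for either of them is (\ref{eq:theta}). We can write $\hat c_{jkl}=\hat\theta_{jkl}\,e(\pair{\xi_j}{\lambda_{jkl}})$ with $\hat\theta$ defined on $B$. Then $(\hat v,v,\hat\theta)$ is a twist for the dual datum, and every construction for $c$ applies to $\hat c$ as well.

\subsection{}\label{sub:algebra}
Let $Y\to B$ be a locally compact space with a normalized cocycle $c$ for the pulled back covering. As in \cite{RT}, let $C^*(Y,c)$ be the $C^*$-algebra of matrices with entries $f_{jk}\in C_0(Y_{U_{jk}})$ and operations
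$$(ff')_{jl}=\sum_kc_{jkl}f_{jk}f'_{kl}\ ,\qquad (f^*)_{kj}=\overline{c_{kjk}f_{jk}}\ .$$
Its $K$-theory is the twisted $K$-theory $K^*(Y,c)$.

This is a $C(B)$-algebra. The choice of an index $j$ with $b\in U_j$ identifies its fiber at $b$ with a matrix algebra over $C_0(Y_b)$. A morphism of $C(B)$-algebras is called a \emph{fiberwise equivalence} if it induces isomorphisms on the $K$-theory of all fibers. By Lemma \ref{lem:fiberwise} it then induces an isomorphism over every locally closed subset of $B$. For morphisms given by proper maps or open embeddings which respect the cocycles, the condition can be checked in untwisted $K$-theory.

\section{Compactifications}

\subsection{}
There is some freedom in where to collapse the vanishing cycles, and different choices occur in the literature. We record the choice as follows.

Let $x\in\tilde X$ lie over $\Lambda\in\tilde B_b$. We work in a chart $U_j\ni b$, so that $x\in V_b/\Lambda$. None of the following conditions depends on the chart. Let $\bar x$ be the image of $x$ in $V_b/G_\emptyset$.

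\begin{ddd}\label{def:rule}
A collapsing rule $O$ consists of open subsets $O_i\subseteq\tilde X_{\Delta_i}$ and continuous functions $\mu_i\colon O_i\to\R$. With $S(x):=\{i\mid x\in O_i\}$ we require:
\begin{enumerate}
\item The set $S(x)$ and the numbers $\mu_i(x)$ depend only on $b$ and $\bar x$.
\item The point $x$ has a representative $v\in V_b$ with $\pair{m_i}{v}=\mu_i(x)$ for all $i\in S(x)$. We call such representatives preferred.
\end{enumerate}
\end{ddd}

Two points $x,x'$ over the same $b$ are declared equivalent if $S(x)=S(x')$ and their preferred representatives are congruent modulo $G_{S(x)}$. Let $X(O)\to B$ be the quotient of $\tilde X$.

For any one $\Lambda\in\tilde B_b$, the fiber $X(O)_b$ is obtained from $V_b/\Lambda$ by collapsing the orbit of each point $x$ under $A_{I_b\setminus S(x)}$. Over $B_0$ nothing is collapsed. The cocycle $c$ descends to $X(O)$, because $\hat\lambda_{jkl}\in G_S^\perp$ for all $S$.

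\begin{lem}
The space $X(O)$ is compact and Hausdorff.
\end{lem}
\begin{proof}
We show that the relation is closed. Let $x_\nu\sim x'_\nu$ lie over $b_\nu$ and converge to points $x,x'$ over $b$. Put $S:=S(x)$ and $S_\nu:=S\cap I_{b_\nu}$. Choose representatives $v_\nu$ of $x_\nu$ which converge to a preferred representative $v$ of $x$.

For large $\nu$ we have $I_{b_\nu}\subseteq I_b$, $S_\nu\subseteq S(x_\nu)$, and $\pair{m_i}{v_\nu}=\mu_i(x_\nu)$ for $i\in S_\nu$. Hence $v_\nu$ is congruent modulo $G_{S_\nu}$ to a preferred representative of $x_\nu$, and therefore to one of $x'_\nu$. By Lemma \ref{lem:G} we may compute $G_{S_\nu}$ with the lattice of $x_\nu'$. So $x'_\nu$ has a representative
$$v_\nu+\sum_{i\in I_b\setminus S}r_{i,\nu}\,a_i\ ,\qquad 0\le r_{i,\nu}\le1\ .$$
In the limit, $x'$ has a representative in $v+A_{I_b\setminus S}$. Then $\bar x'=\bar x$, this representative is preferred, and $x'\sim x$.
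\end{proof}

\subsection{}
For small $\epsilon\in(0,\frac12]$ there is a \emph{standard rule} $O^\epsilon$. Here $O_i^\epsilon$ is the set where $\pair{m_i}{x}\in\R/\Z$ has a lift in $(-\epsilon,\epsilon)$, and $\mu_i$ is this lift.

We verify condition (2). By compactness, finitely many integer vectors $(n_i)$ suffice to span the relations $\sum_{i\in S}n_im_i=0$ for all $b$ and all $S\subseteq I_b$. Suppose that $\epsilon\sum|n_i|\le1$ for each of them. For a relation with $S=S(x)$, the integer $\sum n_i\mu_i(x)$ then vanishes. Thus there is $v'\in V_b$ with $\pair{m_i}{v'}=\mu_i(x)$ for $i\in S(x)$. If $v$ represents $x$, the numbers $\pair{m_i}{v'-v}$ are integers. By Definition \ref{def:datum}(3) they are the values of the $m_i$ on some $\lambda\in\Lambda$, and $v+\lambda$ is preferred.

\subsection{}
We say that $O'$ refines $O$ if $O'_i\subseteq O_i$ and $\mu'_i=\mu_i$ on $O_i'$. In this case there is a natural map $X(O)\to X(O')$. We consider the equivalence relation on rules generated by those refinements for which this map is a fiberwise equivalence.

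\begin{ddd}\label{def:semistable}
A semistable torus fibration is a space $X=X(O)$ whose rule is equivalent to a standard rule. A $T$-dual pair of semistable torus fibrations consists of such a fibration $(X,c)$ for a datum with a twist, and such a fibration $(\hat X,\hat c)$ for the dual datum with the dual twist.
\end{ddd}

Examples are the subject of Chapter \ref{ch:examples}.

\chapter{$T$-duality for families of closed subgroups}\label{ch:subgroups}

\section{Continuous families}

\subsection{}
Let $P$ be a second countable locally compact Hausdorff space over $B$. We keep the letter $V$ for the pull-back of $V$ to $P$. A family of closed subgroups $H_p\subseteq V_p$ is \emph{lower semicontinuous} if for every sequence $p_\nu\to p$ each element of $H_p$ is a limit of elements $h_\nu\in H_{p_\nu}$.

\begin{ddd}
The family $H$ is continuous if $H$ and $H^\perp$ are both lower semicontinuous.
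\end{ddd}

In this case $H$ is closed in $V$. Indeed, a limit of elements of $H$ pairs integrally with $H_p^\perp$, and $H_p^{\perp\perp}=H_p$. So $H$ is continuous in the Chabauty topology. The maps $H\to P$ and $V\to V/H$ are open, and $V/H$ is locally compact Hausdorff. The same holds for $H^\perp$.

\subsection{}
A twist for $H$ is defined as in Definition \ref{def:twist}, over the sets $P_{U_j}$. Now $v_{jk}$ and $\hat v_{jk}$ are arbitrary continuous sections of $V$ and $V^*$, and we require $\lambda_{jkl}\in H$ and $\hat\lambda_{jkl}\in H^\perp$. Formulas (\ref{eq:glue}) and (\ref{eq:gerbes}) produce spaces $\cX$ and $\hat\cX$ from $V/H$ and $V^*/H^\perp$, with cocycles $c$ and $\hat c$.

\section{The $T$-duality transformation}

\subsection{}
\begin{prop}\label{prop:homogeneous}
The algebras $C^*(\cX\times_BV^*,c)$ and $C^*(\hat\cX,\hat c)$ are connected by a natural chain of fiberwise equivalences and $C(B)$-linear Morita equivalences.
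\end{prop}

The proof occupies \ref{sub:thom} and \ref{sub:morita}.

\subsection{}\label{sub:thom}
The bundle $V$ acts on $D:=C^*(\cX,c)$ by
$$(\alpha_wf)_{jk}(x):=e(-\pair{\hat v_{jk}}{w})\,f_{jk}(x-w)\ .$$
This is multiplicative since $c_{jkl}(x-w)=c_{jkl}(x)\,e(-\pair{\hat\lambda_{jkl}}{w})$. The crossed product $D\rtimes V$ is the twisted $C^*$-algebra $C^*(\cG,\omega)$ of the following groupoid. The objects of $\cG$ form the space $\bigsqcup_j\cX_{U_j}$. Its arrows are
$$(j,k,x,w)\colon(k,x-w)\to(j,x)\ ,\qquad w\in V\ ,$$
its Haar system is given by Lebesgue measure, and
$$\omega\bigl((j,k,x,w),(k,l,x-w,w')\bigr)=c_{jkl}(x)\,e(-\pair{\hat v_{kl}}{w})\ .$$

Let $V$ act on $C([0,1],D)$ by $\alpha_{rw}$ at the parameter $r$. At $r=0$ the action is trivial, and we apply the Fourier transformation along $V$. Evaluation at $r=0$ and $r=1$ thus gives
\begin{equation}\label{eq:thom}
C^*(\cX\times_BV^*,c)\longleftarrow C([0,1],D)\rtimes V\longrightarrow D\rtimes V\ .
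\end{equation}
On the fibers over $b\in B$ both maps are surjective. Their kernels are crossed products of contractible algebras by $V_b\cong\R^n$. These have no $K$-theory by \ref{sub:cited}(a). Hence both maps are fiberwise equivalences.

\subsection{}\label{sub:morita}
Let $\Sigma$ be the closed set of objects $(j,x)$ with $x_j=0$. The arrows with source in $\Sigma$ form a disjoint union of copies of $V$ over the sets $P_{U_{jk}}$. On this space the source map is open onto $\Sigma$. The range map is open and onto, since $V\to V/H$ is.

The restriction $\cG'$ of $\cG$ to $\Sigma$ has the arrows $(j,k,w)$ with $w\in H-v_{jk}$. It inherits a Haar system from $H$, see \ref{sub:cited}(b). On $\cG'$ the cocycle is $\theta_{jkl}\,e(-\pair{\hat v_{kl}}{w})$. By \ref{sub:cited}(c), the algebra $C^*(\cG,\omega)$ is Morita equivalent to $C^*(\cG',\omega)$, and this equivalence is $C(B)$-linear.

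For $F\in C_c(\cG')$ we define
$$\hat F_{jk}(\xi):=\int_{H_p}F_{jk}(h-v_{jk})\,e(-\pair{\xi_k}{h})\,dh\ .$$
If $w=h-v_{jk}$ and $w'=h'-v_{kl}$, then $w+w'=(h+h'-\lambda_{jkl})-v_{jl}$. Using $\xi_k=\xi_l+\hat v_{kl}$ we get
\begin{multline*}
-\pair{\hat v_{kl}}{w}-\pair{\xi_l}{h+h'-\lambda_{jkl}}\\
=\pair{\hat v_{kl}}{v_{jk}}+\pair{\xi_l}{\lambda_{jkl}}-\pair{\xi_k}{h}-\pair{\xi_l}{h'}\ .
\end{multline*}
Consequently
$$\widehat{(F*F')}_{jl}=\sum_k\hat c_{jkl}\,\hat F_{jk}\,\hat F'_{kl}\ .$$
The same identity with $l=j$ and $w'=-w$ shows that $F\mapsto\hat F$ preserves the involutions.

By Lemma \ref{lem:fourier} we obtain a homomorphism $C^*(\cG',\omega)\to C^*(\hat\cX,\hat c)$ which has dense image and is isometric on the diagonal entries. An off-diagonal entry satisfies $\|F_{jk}\|^2=\|F_{jk}^**F_{jk}\|$, so the map is injective. It is therefore an isomorphism. This proves Proposition \ref{prop:homogeneous}.\hfill$\Box$

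\subsection{}\label{sub:classical}
If $H$ is a bundle of lattices, the resulting map is the $T$-duality isomorphism of torus bundles in its crossed product form \cite{RR,MR}, that is, Connes' Thom isomorphism followed by the Morita equivalence of the crossed product with the dual. This is the version with which we compare over $B_0$.

\chapter{The unfolding}

\section{Rescaled lattices}

\subsection{}
We fix a Picard--Lefschetz datum with a twist, and identify $V$ with $V^*$ by a Euclidean metric. Choose continuous functions $\beta_i\colon B\to[0,1]$ which are supported in $N_i$ and equal to $1$ on $\Delta_i$. Let $d_i$ be the distance from $\Delta_i$.

Put $P:=B\times\R^I$. For $p=(b,t)\in P$ and $s\in[0,1]$ we define
$$\phi_i:=\frac{\beta_i(b)}{d_i(b)+\max(t_i,0)}\ ,\qquad\psi_i:=\frac{\beta_i(b)}{d_i(b)+\max(-t_i,0)+s}\ .$$
These are continuous functions with values in $[0,\infty]$. We set
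$$J(p):=\{i\in I_b\mid t_i\le0\}\ ,\qquad R(p):=\{i\in I_b\mid t_i\ge0\}\ .$$
Since $J(p)\cup R(p)=I_b$, the group $G(p):=G(J(p),R(p))$ does not depend on the choice of a lattice.

\subsection{}
Let $q=(\Lambda,t,s)$ be a point of $Q:=\tilde B\times\R^I\times[0,1]$ over $p$. Put $J_q:=\{i\mid\phi_i=\infty\}$ and $R_q:=\{i\mid\psi_i=\infty\}$. Then $J_q=J(p)$. We have $R_q=R(p)$ for $s=0$ and $R_q=\emptyset$ for $s>0$. Define positive operators
$$\Phi:=1+\sum_{i\notin J_q}\phi_i\,a_i\otimes a_i\ ,\qquad\Psi:=1+\sum_{i\notin R_q}\psi_i\,m_i\otimes m_i\ ,\qquad g:=\Phi^{-1}\Psi\ .$$
They do not depend on $\Lambda$. By Definition \ref{def:datum}(1) they commute, $\Psi$ fixes the $a_i$, and $\Phi$ fixes the $m_i$. We put
$$H_q:=g\,G(J_q,R_q)\ .$$

\begin{lem}\label{lem:continuous}
The family $H$ is continuous on $Q$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:G}, the family $H^\perp$ is given by the same formula with $(\Lambda,a_i,\phi_i)$ and $(\Lambda^*,m_i,\psi_i)$ exchanged. The following argument uses only the continuity of $\phi_i$ and $\psi_i$. So it suffices to show that $H$ is lower semicontinuous.

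Fix $q$ and write $J=J_q$, $R=R_q$. For $q'$ near $q$ we have $J_{q'}\subseteq J$ and $R_{q'}\subseteq R$. The groups $G':=A_J+(\Lambda\cap M_R^\perp)$, formed at $q'$, are a locally trivial family. Define $\Phi',\Psi',g'$ at $q'$ by omitting all terms indexed by $J$ and $R$, respectively. Then $g'$ is continuous, and $g'G'=H_q$ at $q$.

We claim that $g'G'=gG'$ at $q'$. The operators $\Psi$ and $\Psi'$ agree on $G'\subseteq M_R^\perp$. The set $\Psi G'$ is invariant under translation by $A_J$, and $\Phi-\Phi'$ has image in $A_J$. So $\Psi G'$ has the same preimage under $\Phi$ and $\Phi'$. This proves the claim.

Every element of $G'$ differs from an element of $G(J_{q'},R_{q'})$ by a vector $\sum_{i\in J\setminus J_{q'}}r_ia_i$ with $0\le r_i\le1$. For such $i$ put $w:=ga_i=\Phi^{-1}a_i$. Then
$$\pair{w}{a_i}=\pair{w}{\Phi w}\ge|w|^2+\phi_i\pair{w}{a_i}^2\ .$$
Hence $|w|^2\le\pair{w}{a_i}\le\phi_i^{-1}$, which tends to zero as $q'\to q$. Thus the distance of any element of $g'G'$ from $H_{q'}$ tends to zero uniformly.
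\end{proof}

\subsection{}
The operator $g$ is not continuous. In order to transport the twist we replace it by a continuous one. For $v\in V$ let $\kappa v$ be the unique $w\in A_{J_q}^\perp$ with $\Phi w-v\in A_{J_q}$. Define $\hat\kappa$ in the same way from $\Psi$ and $M_{R_q}$.

\begin{lem}
The operators $\kappa$ and $\hat\kappa$ are continuous.
\end{lem}
\begin{proof}
For $w=\kappa v$ we have $\pair{w}{\Phi w}=\pair{w}{v}$. This gives $|w|\le|v|$, and $\phi_i\pair{w}{a_i}^2\le|v|^2$ for $i\notin J_q$. Let $(q_\nu,v_\nu)\to(q,v)$, and let $w$ be a cluster point of the bounded sequence $w_\nu:=\kappa v_\nu$. The second estimate shows that $w\in A_{J_q}^\perp$. In the notation of the preceding proof, $\Phi'w_\nu-v_\nu\in A_J$. Hence $\Phi w-v\in A_{J_q}$, and $w=\kappa v$. The argument for $\hat\kappa$ is the same.
\end{proof}

We put $\gamma:=\kappa\Psi$ on $M_{R_q}^\perp$ and $\hat\gamma:=\hat\kappa\Phi$ on $A_{J_q}^\perp$. Then
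\begin{equation}\label{eq:gamma}
\gamma v\in g(v+A_{J_q})\ ,\qquad\hat\gamma\xi\in g^{-1}(\xi+M_{R_q})\ ,\qquad\pair{\hat\gamma\xi}{\gamma v}=\pair{\xi}{v}\ .
\end{equation}
The first two statements follow from the definitions and imply the third.

If $v$ is a section of $\cV$, then $\pair{m_i}{v}$ vanishes near the set where $\psi_i$ is infinite. So $\Psi v$ and $\gamma v$ are continuous. Likewise $\hat\gamma$ maps sections of $\hat\cV$ to continuous sections. By (\ref{eq:gamma}), the triple $(\gamma v_{jk},\hat\gamma\hat v_{jk},\theta_{jkl})$ is a twist for $H$.

\subsection{}\label{sub:dual}
For $s=0$ we have $H_q=gG(p)$, which does not depend on $\Lambda$. Since $\tilde B\to B$ is proper and onto, we obtain a continuous family on $P$, together with a twist.

\begin{ddd}
The associated space $(\cX,c)$ over $P$ is called the unfolding.
\end{ddd}

At $s=0$ the substitution $t\mapsto-t$ exchanges $\phi_i$ and $\psi_i$. Hence the space $(\hat\cX,\hat c)$ of Chapter \ref{ch:subgroups} is the unfolding of the dual datum, with $t$ replaced by $-t$.

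\section{The $K$-theory of the unfolding}

\subsection{}
\begin{prop}\label{prop:comparison}
For a semistable torus fibration $X$, the algebras $C^*(X\times\R^I,c)$ and $C^*(\cX,c)$ are connected by a chain of fiberwise equivalences. These are induced by proper maps and open embeddings over $B$. Over $B_0$ the resulting isomorphism in $K$-theory is the one induced by the homeomorphism $g\colon X_{B_0}\times\R^I\to\cX_{B_0}$.
\end{prop}

By Definition \ref{def:semistable} we may assume that $X=X(O^\epsilon)$. We will construct a diagram
\begin{equation}\label{eq:chain}
X\times\R^I\supseteq W\stackrel{\pi}{\longrightarrow}Y^1\subseteq Y\supseteq Y^0=\cX
\end{equation}
in which $W$ is open, $\pi$ is proper, and $Y^0,Y^1$ are closed. We work in a fixed chart $U_j$ and indicate the gluing where it is needed.

\subsection{}
We begin with $Y$. Let $\Omega$ be the subset of the bundle $V$ over $P\times[0,1]$ given by
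$$\Omega:=\{(p,s,w)\mid|\pair{m_i}{\hat\kappa w}|<\epsilon\text{ for all }i\in R(p)\}\ .$$
It is open, because $\hat\kappa$ is continuous and $i\in R(p)$ is a closed condition on $p$. For $s=0$ we have $\Omega_{p,0}=V_b$. For $s>0$ we have $\hat\kappa=\Psi^{-1}$, and therefore
\begin{equation}\label{eq:character}
\pair{m_i}{\hat\kappa gv}=\pair{m_i}{v}\quad\text{over }N_i\ .
\end{equation}
In this case $\Omega_{p,s}=g\{v\mid|\pair{m_i}{v}|<\epsilon\text{ for }i\in R(p)\}$.

We identify $w,w'\in\Omega_{p,s}$ if $w-w'\in gG(p)$. Since $2\epsilon\le1$, this is equivalent to $w-w'\in H_q$, for any $q\in Q$ over $(p,s)$.

The relation is closed, because $H$ is closed and $\tilde B$ is compact. It is also open. Indeed, let $w\sim w'$ and $w_\nu\to w$. After passing to a subsequence we can lift the base points to a convergent sequence in $Q$. Lemma \ref{lem:continuous} gives elements $h_\nu$ of $H$ which converge to $w'-w$. For large $\nu$ we get $w_\nu\sim w_\nu+h_\nu\in\Omega$, and $w_\nu+h_\nu\to w'$. So the quotient is locally compact Hausdorff.

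By (\ref{eq:gamma}) and (\ref{eq:character}), translation by $\gamma v_{jk}$ preserves $\Omega$. We use these translations to glue the quotients to a space $Y$ over $P\times[0,1]$. It carries the cocycle $\theta_{jkl}\,e(\pair{\hat\gamma\hat\lambda_{jkl}}{w_j})$. Let $Y^s$ be its part over $s$. Then $Y^0=\cX$.

\begin{lem}\label{lem:deformation}
The restrictions from $Y$ to $Y^0$ and to $Y^1$ are fiberwise equivalences.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:fiberwise} to the one-point compactification of $\R^I$. It then suffices to consider the part $Y_p$ over a single point $p\in P$.

Let $g'_s$ be obtained from $g$ by omitting the terms of $\Psi$ indexed by $R(p)$. It is continuous in $s\in[0,1]$ and agrees with $g$ on $M_{R(p)}^\perp$, which is the linear span of $G(p)$. Hence $w\mapsto(g'_s)^{-1}w$ embeds $Y_p$ as an open subset of $[0,1]\times V_b/G(p)$.

The space $V_b/G(p)$ is the product of a torus and the vector space $V_b/M_{R(p)}^\perp$. For each $s$ the set $(g_s')^{-1}\Omega_{p,s}$ is non-empty, open, convex and invariant under $M_{R(p)}^\perp$. So $Y^s_p$ is the product of the torus with a non-empty open convex subset of the vector space. The embedding therefore induces an isomorphism in $K$-theory over each $s$, and by Lemma \ref{lem:fiberwise} also over $[0,1]$. The assertion now follows from the corresponding one for $[0,1]\times V_b/G(p)$.
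\end{proof}

\subsection{}
Next we define the open subset
$$W:=\{(x,t)\in X\times\R^I\mid R(b,t)\subseteq S(x)\}\ ,$$
where $b$ is the base point of $x$. The map $\pi\colon W\to Y^1$ sends $(x,t)$ to the class of $\gamma v$ at $s=1$, where $v$ is a preferred representative of $x$. This is well defined, since $R(p)\subseteq S(x)$ implies $G_{S(x)}\subseteq G(p)$. By (\ref{eq:gamma}) it respects the gluing and the cocycles. It is surjective.

Let $\tilde W\subseteq\tilde X\times\R^I$ be the preimage of $W$. On $\tilde W$ we may compute $\pi$ from any representative with $|\pair{m_i}{v}|<\epsilon$ for $i\in R(p)$. This is an open condition, and at $s=1$ the operator $\gamma$ is continuous on all of $V$. Since $\tilde W\to W$ is a quotient map, $\pi$ is continuous.

The map $\pi$ is also proper. Suppose that the images of $(x_\nu,t_\nu)\in\tilde W$ converge, and represent them by a convergent sequence $w_\nu\to w$ in $\Omega$. A subsequence of $(x_\nu,t_\nu)$ converges to some $(x,t)\in\tilde X\times\R^I$. For $i\in R(b,t)$, formula (\ref{eq:character}) gives $\pair{m_i}{x}\equiv\pair{m_i}{\hat\kappa w}$ modulo $\Z$. The latter number lies in $(-\epsilon,\epsilon)$, so $(x,t)\in\tilde W$.

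\begin{lem}\label{lem:collapse}
The composition of $\pi^*$ with extension by zero is a fiberwise equivalence $C^*(Y^1,c)\to C^*(X\times\R^I,c)$.
\end{lem}
\begin{proof}
Fix $b$. The characters $m_i$ map $X_b\times\R^I$ and $Y^1_b$ compatibly to $(\R/\Z)^{I_b}$. By Lemma \ref{lem:fiberwise} it suffices to consider the fibers over one point $z$ of this torus. Let $F\subseteq X_b$ and $E\subseteq Y^1_b$ be these fibers. On $F$ the set $S=S(x)$ is constant.

The part of $W$ over $z$ is $F\times\{t\mid t_i<0\text{ for }i\in I_b\setminus S\}$. The space $E$ is its quotient in which, over $t$, the orbits of $A_{S'}$ are collapsed, where $S':=\{i\in S\mid t_i\le0\}$.

The part of $E$ where $S'=\emptyset$ is the open subset $F\times C$ with
$$C:=\{t\mid t_i<0\text{ for }i\in I_b\setminus S,\ t_i>0\text{ for }i\in S\}\ .$$
Its complement has a finite filtration by closed sets whose strata are indexed by the non-empty $S'\subseteq S$. Each stratum is a product with a factor $(-\infty,0]$ and has no $K$-theory. Thus $K^*(F\times C)\to K^*(E)$ is an isomorphism.

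The composition $K^*(F\times C)\to K^*(E)\to K^*(F\times\R^I)$ is extension by zero. It is an isomorphism because $C$ is non-empty, open and convex. Hence the second map is an isomorphism too.
\end{proof}

Over $B_0$ the operators $g$ identify (\ref{eq:chain}) with the inclusions of the two ends of $X_{B_0}\times\R^I\times[0,1]$. Together with Lemmas \ref{lem:deformation} and \ref{lem:collapse} this proves Proposition \ref{prop:comparison}.\hfill$\Box$

\section{The $T$-duality isomorphism extends across the singular fibers}

\subsection{}
\begin{theorem}\label{thm:main}
Let $(X,c)$ and $(\hat X,\hat c)$ be a $T$-dual pair of semistable torus fibrations of rank $n$. For every locally closed $Z\subseteq B$ there is an isomorphism
$$T_Z\colon K^*(X_Z\times_BV^*,c)\stackrel{\sim}{\longrightarrow}K^*(\hat X_Z,\hat c)\ .$$
These maps commute with the long exact sequences associated to closed subsets of $Z$. For $Z\subseteq B_0$ the map $T_Z$ is the $T$-duality isomorphism of \ref{sub:classical}. If $V$ has a $\Spinc$-structure, we obtain
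$$K^*(X_Z,c)\cong K^{*-n}(\hat X_Z,\hat c)\ .$$
\end{theorem}
\begin{proof}
The maps of Proposition \ref{prop:comparison} remain fiberwise equivalences after taking the product with $V^*$ over $B$. We combine them with Proposition \ref{prop:homogeneous}, and then with Proposition \ref{prop:comparison} for the dual datum, using \ref{sub:dual}. By Lemma \ref{lem:fiberwise} we get isomorphisms
\begin{multline*}
K^*((X_Z\times_BV^*)\times\R^I,c)\cong K^*(\cX_Z\times_BV^*,c)\\
\cong K^*(\hat\cX_Z,\hat c)\cong K^*(\hat X_Z\times\R^I,\hat c)\ .
\end{multline*}
We remove the factor $\R^I$ by Bott periodicity, using the same coordinate $t$ at both ends. All steps are $C(B)$-linear morphisms or Morita equivalences, so they commute with the long exact sequences.

Over $B_0$ the operators $g$ and $g^{-1}$ identify the input of Proposition \ref{prop:homogeneous} with the original torus bundles and twist, pulled back to $B_0\times\R^I$. By naturality, $T_Z$ differs from the isomorphism of \ref{sub:classical} only by the action of $g^{-1}$ on the factor $V^*$. This operator is positive, hence isotopic to the identity.

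The last assertion follows from the Thom isomorphism.
\end{proof}

\subsection{}
Assume that the twist is trivial, and that $X$ and $\hat X$ are formed with standard rules. Let $u$ be a global section of $\cV/L$, with local lifts $u_j$. It defines a translation $\tau_u\colon X\to X$. It also defines a line bundle $\cL_u$ on $\hat X$, whose sections are the families of functions with $f_j=e(\pair{\xi}{u_k-u_j})f_k$.

\begin{prop}\label{prop:translation}
We have $T(\tau_u^*y)=[\cL_u]\cdot T(y)$.
\end{prop}
\begin{proof}
Translation by the $\gamma u_j$ acts on $Y$ and commutes with the maps in (\ref{eq:chain}) and (\ref{eq:thom}). By (\ref{eq:gamma}) the line bundle extends compatibly over the dual version of (\ref{eq:chain}). So it remains to consider the bimodule of \ref{sub:morita}. We now write $u_j$ for $\gamma u_j$.

The bimodule is a completion of $C_c(V)$. Functions on $\cX$ act by multiplication, and $V$ and $H$ act by translation. Twist the left action by $\tau_u^*$. Locally, the map $\eta\mapsto\eta_j:=\eta(\,\cdot-u_j)$ identifies the twisted bimodule with the original one. Under the Fourier transformation, the operator $\eta\mapsto\eta(\,\cdot-h)$ for $h\in H$ is right multiplication by $e(-\pair{\xi}{h})$. Hence $\eta_j=\eta_k\cdot e(\pair{\xi}{u_k-u_j})$. The twisted bimodule is therefore the tensor product of the original one with $\cL_u$.
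\end{proof}

\chapter{Affine manifolds with singularities}\label{ch:examples}

\section{Simple singularities}

\subsection{}
\begin{ddd}\label{def:simple}
A Picard--Lefschetz datum is called simple if for every $b$ there are a partition $I_b=\bigsqcup_\alpha I_\alpha$ and lattice simplices $\sigma_\alpha\subset V_b$ and $\hat\sigma_\alpha\subset V_b^*$ with the following properties.
\begin{enumerate}
\item Up to signs and repetitions, the $(a_i,m_i)$ with $i\in I_\alpha$ are all the pairs of an edge vector of $\sigma_\alpha$ and an edge vector of $\hat\sigma_\alpha$.
\item The edge vectors issuing from one vertex of each $\sigma_\alpha$ together form part of a basis of $\Lambda$. The same holds for the $\hat\sigma_\alpha$ and $\Lambda^*$.
\end{enumerate}
\end{ddd}

This notion is self-dual. Condition (2) implies Definition \ref{def:datum}(3), since any set of edges of a simplex generates the same group as a forest, and a forest extends to a spanning tree.

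Let $B$ be a closed integral affine manifold with simple singularities \cite{GS}, or more generally with polytopal singularities in the sense of \cite[Sec.~2]{RZ}. Its discriminant is a subcomplex of codimension two. Near a point, its top-dimensional strata are labeled by pairs $(a,m)$ of edge vectors of corresponding monodromy polytopes, and the monodromy around such a stratum is $1\pm a\otimes m$.

We call the singularities \emph{unimodular} if these polytopes are simplices satisfying (2). In that case we take for $\Delta_i$ the closed top-dimensional simplices of the discriminant. By Proposition \ref{prop:extension}, the local system of integral tangent vectors extends to a simple datum.

\subsection{}
For a simple datum and $0<r\le\frac12$ we define a rule $O[r]$. For $i\in I_\alpha$, a point $x$ belongs to $O[r]_i$ if it has a representative $v$ with $|\pair{m_{i'}}{v}|<r$ for all $i'\in I_\alpha$. We then put $\mu_i(x):=\pair{m_i}{v}$.

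Preferred representatives exist by Definition \ref{def:simple}(2). The partition of $I_b$ is generated by the relations $a_i=\pm a_{i'}$ and $m_i=\pm m_{i'}$. So the class of $i$ can only become smaller at nearby points, and $O[r]_i$ is open.

For $r=\frac12$, the torus spanned by the edges of $\sigma_\alpha$ is collapsed over the closed coamoeba of the pair of pants associated to $\hat\sigma_\alpha$. This is the phase tropical form, in the sense of \cite{KZ}, of the local model $x_0\cdots x_k=1+z_1+\dots+z_l$. We call $X(O[\frac12])$ the \emph{phase tropical compactification}. For a single pair $(a,m)$ its singular fiber is the product of a nodal curve with $T^{n-2}$.

\subsection{}\label{sub:shrink}
The following observation allows us to compare rules. Let $T,T'$ be tori, and let $O\subseteq T'$ be open. Let $F(O)$ be obtained from $T\times T'$ by collapsing $T\times\{y\}$ for every $y\notin O$. It contains the closed subset $\{0\}\times T'$, with complement $(T\setminus0)\times O$.

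Suppose that an open inclusion $O'\subseteq O$ induces an isomorphism in $K$-theory. By the five lemma and the K\"unneth theorem, so does $F(O)\to F(O')$, and so does any product of such maps.

\begin{theorem}\label{thm:simple}
The phase tropical compactification of a simple datum is semistable, for every twist. In particular, Theorem \ref{thm:main} applies to the phase tropical compactifications of the dual torus bundles over any closed integral affine manifold with unimodular simple singularities.
\end{theorem}
\begin{proof}
Let $\epsilon$ be small. The rule $O[\epsilon]$ refines $O^\epsilon$. If $x\notin O_i^\epsilon$ for some $i\in I_\alpha$, then both rules collapse all edge directions of $\sigma_\alpha$ at $x$, by Definition \ref{def:simple}(1). Otherwise neither rule collapses any of them. Hence $X(O^\epsilon)\to X(O[\epsilon])$ is a homeomorphism.

The rule $O[\epsilon]$ also refines $O[\frac12]$. By Definition \ref{def:simple}(2), a fiber of $X(O[r])$ is the product of a torus and of spaces $F(O_\alpha)$. Here $O_\alpha$ is the homeomorphic image of the open convex set $\{|m_i|<r\text{ for }i\in I_\alpha\}$. By \ref{sub:shrink}, the map $X(O[\frac12])\to X(O[\epsilon])$ is a fiberwise equivalence.
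\end{proof}

These maps commute with translations, so Proposition \ref{prop:translation} also holds for phase tropical compactifications.

\section{Gross's fibrations}

\subsection{}
Let $B$ be a closed oriented three-manifold and $\Delta\subset B$ a tame trivalent graph. Let $\Lambda_0$ be a local system on $B_0=B\setminus\Delta$ with monodromy in $SL_3(\Z)$, of the following form \cite[Sec.~1]{G3}.
\begin{itemize}
\item Around an edge the monodromy is $1+a\otimes m$, with $a,m$ primitive and $\pair{m}{a}=0$.
\item At a negative vertex the three edges have the same $a$. Their covectors satisfy $m_1+m_2+m_3=0$ and generate a direct summand of rank two.
\item At a positive vertex the roles of $a$ and $m$ are exchanged.
\end{itemize}
We cut $\Delta$ into closed arcs $\Delta_i$. Proposition \ref{prop:extension} gives a simple datum, and we take the trivial twist. The bundle $V$ is oriented. It has a $\Spinc$-structure, since $H^3(B;\Z)$ is torsion free.

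\subsection{}
Gross's negative fiber is singular along a figure eight instead of a coamoeba. We therefore modify $O[\frac12]$ at each negative vertex, as follows.

On $T^2=V/(\Lambda+\R a)$ we use the coordinates $y_1=m_1$ and $y_2=m_2$. Over the vertex we take the open square $|y_1|,|y_2|<\frac12$. Over the first two edges we change nothing. Over the third edge we take the annulus
$$|y_1+y_2|<\tfrac12+r\,\zeta(y_2-y_1)\ .$$
Here $\zeta$ has period $2$, and $\zeta(y)=\frac12-|y|$ for $|y|\le1$. The continuous function $r\in[0,1)$ on the edge tends to $1$ at the vertex and vanishes outside a short arc. With the evident lifts $\mu_i$ this is a rule $O$. Up to a fiberwise homeomorphism, $X(O)$ does not change if the arc is shortened.

The intersection of $O$ with $O[\frac12]$ refines both rules. Over the vertex it is a convex hexagon, and over the third edge it is an annulus with the same core. By \ref{sub:shrink} and Theorem \ref{thm:simple}, the fibration $X(O)$ is semistable.

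\subsection{}
The space $X(O)$ has the local models of \cite[Sec.~2]{G3}, see also \cite[Sec.~2]{CBM} and \cite[Sec.~4]{RZ}.

Near an edge point or a negative vertex, the circle of direction $a$ acts with orbit space $U\times T^2$. The action is free except over a cylinder or a pair of pants, respectively. The form of the monodromy shows that the Chern class is $\pm1$ on a linking sphere. These properties define Gross's generic and negative models.

Near a positive vertex the torus spanned by the $a_i$ acts with orbit space $U\times S^1$. It has stabilizer $\R a_i/\Z a_i$ along the $i$-th edge times $\{\frac12\}$, and one fixed point. This is the positive model.

The local models may be glued by homeomorphisms which are not affine on the fibers. We allow all such gluings.

\begin{ddd}\label{def:gross}
A Gross fibration with section and monodromy $\Lambda_0$ is a proper map $X\to B$ with a section and an identification of the first homology of the fibers over $B_0$ with $\Lambda_0$. We require that it is locally on $B$ isomorphic to $X(O)$, by fiberwise homeomorphisms which induce the identity of $\Lambda_0$ and map the section to zero.
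\end{ddd}

\begin{prop}\label{prop:straighten}
For every such $X$ there is a map $h\colon X\to X(O)$ over $B$ which is a homotopy equivalence on each fiber.
\end{prop}
\begin{proof}
Choose finitely many local isomorphisms $h_j$ over sets $U_j$ covering $B$, and a subordinate partition of unity $(\rho_j)$. We may assume that each vertex, together with its modified arc, lies in one $U_j$ and is disjoint from the others.

Over $B_0\cap U_{jk}$ there is a unique continuous $V$-valued function $u_{kj}$ with
$$h_kh_j^{-1}(x)=x+u_{kj}(x)\ ,\qquad u_{kj}(0)=0\ .$$
By this uniqueness, the formula $h:=(\id+\sum_k\rho_ku_{kj})\circ h_j$ does not depend on $j$. It suffices to show that $\id+r\sum_k\rho_ku_{kj}$, for $r\in[0,1]$, extends to a continuous family of self-maps of $X(O)$ over the edge points in the overlaps. Then $h$ is continuous and fiberwise homotopic to $h_j$.

We work over a small ball around such a point, with pair $(a,m)$. Write $\varphi=h_kh_j^{-1}$ and $u=u_{kj}$. The critical set is given by $m=\frac12$ in the singular fibers. It consists of the points where the fiber is not a manifold, so $\varphi$ preserves it. We make three observations.

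First, $u$ extends continuously modulo $\R a$. Indeed, $\varphi(x)-x$ is a continuous map to $V/(\Lambda+\R a)$. It is trivial on the fundamental group, which is generated by a smooth fiber, so it lifts to $V/\R a$.

Second, $u$ itself extends continuously to the non-critical points. Near such a point $x$, representatives with $|m|<\frac12$ give a continuous lift of $\varphi(x)-x$ to $V$. It differs from $u$ by a single-valued section of $\Lambda_0$. Such a section is killed by $m$ and extends continuously. On the singular fibers we thus have
\begin{equation}\label{eq:convex}
\pair{m}{u}=\mu\circ\varphi-\mu\ .
\end{equation}

Third, $\pair{m}{u}$ vanishes on the critical set. If we approach a critical point with $\mu\to\frac12$, then (\ref{eq:convex}) shows that the value is $0$ or $-1$. From the other side we see that it is $0$ or $1$.

By (\ref{eq:convex}) and the convexity of $(-\frac12,\frac12)$, the map $\id+r\sum_k\rho_ku_{kj}$ is defined and continuous on the non-critical points. Its composition with the proper map $X(O)\to V/(\Lambda+\R a)$ is continuous everywhere. This composition sends critical points to images of critical points, and over those the proper map is injective. So the extension is continuous at the critical points too.
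\end{proof}

\subsection{}
\begin{theorem}\label{thm:gross}
Let $X$ and $\hat X$ be Gross fibrations with sections and with monodromies $\Lambda_0$ and $\Lambda_0^*$. For all locally closed $Z\subseteq B$ there are isomorphisms $K^*(X_Z)\cong K^{*-3}(\hat X_Z)$, compatible with the long exact sequences. In particular,
$$K^0(X)\cong K^1(\hat X)\ ,\qquad K^1(X)\cong K^0(\hat X)\ .$$
\end{theorem}
\begin{proof}
By Proposition \ref{prop:straighten} and Lemma \ref{lem:fiberwise} we may replace $X$ and $\hat X$ by semistable fibrations for a datum and its dual. Then Theorem \ref{thm:main} applies.
\end{proof}

\chapter{Technical tools}\label{ch:tools}

\section{Algebras over a space}

\subsection{}
The following principle is well known, compare \cite{Da}. We include the proof since our algebras need not be continuous fields. For a $C(Z)$-algebra $D$ and a locally closed $F\subseteq Z$ we denote the corresponding subquotient by $D_F$.

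\begin{lem}\label{lem:fiberwise}
Let $Z$ be compact, metrizable and finite-dimensional. A morphism of $C(Z)$-algebras which induces isomorphisms on the $K$-theory of all fibers induces an isomorphism over every locally closed subset of $Z$.
\end{lem}
\begin{proof}
Let $D$ be the mapping cone. Its fibers have no $K$-theory. By the long exact sequences it suffices to show that $K_*(D_F)=0$ for closed $F$. We use induction on $\dim F$.

Suppose that $0\neq y\in K_*(D_F)$. By continuity of $K$-theory and Zorn's lemma, we may replace $F$ by a minimal closed subset on which $y$ does not vanish. It has at least two points. So it is the union of two proper closed subsets $F_1,F_2$ with $\dim(F_1\cap F_2)<\dim F$. By the induction hypothesis and the Mayer--Vietoris sequence, $K_*(D_F)$ embeds into $K_*(D_{F_1})\oplus K_*(D_{F_2})$. This contradicts minimality.
\end{proof}

\subsection{}\label{sub:cited}
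We use three published results. Groupoids are second countable, locally compact and Hausdorff, and their $C^*$-algebras are the full ones.
\begin{itemize}
\item[(a)] For every action of $\R^n$ on a $C^*$-algebra $D$ we have $K_*(D\rtimes\R^n)\cong K_{*+n}(D)$ \cite{Co1}.
\item[(b)] A bundle of groups whose projection is open has a continuous Haar system \cite[Lemma 1.3]{Re}.
\item[(c)] Let $\cG$ be a groupoid with a Haar system and a continuous $U(1)$-valued $2$-cocycle $\omega$. Let $\Sigma$ be a closed set of objects, and let $\cG_\Sigma$ be the space of arrows with source in $\Sigma$. Assume that range and source map $\cG_\Sigma$ openly onto the set of all objects and onto $\Sigma$, respectively, and that the restriction $\cG'$ of $\cG$ to $\Sigma$ has a Haar system. Then $C_c(\cG_\Sigma)$ completes to a Morita equivalence between $C^*(\cG,\omega)$ and $C^*(\cG',\omega)$. See \cite[Example 2.7, Theorem 2.8]{MRW}, and \cite[Theorem 6.4]{MW} for the twisted case.
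\end{itemize}

\subsection{}
\begin{lem}\label{lem:fourier}
For a continuous family $H\subseteq V$, the Fourier transformation
$$\hat F(\xi):=\int_{H_p}F(h)\,e(-\pair{\xi}{h})\,dh$$
is an isomorphism $C^*(H)\cong C_0(V^*/H^\perp)$.
\end{lem}
\begin{proof}
The algebra $C^*(H)$ has the fibers $C^*(H_p)$, so its norm is $\sup|\hat F|$. For $F\in C_c(H)$ the function $\hat F$ is continuous on $V^*$, and hence on $V^*/H^\perp$.

We show that $\hat F$ vanishes at infinity. We may assume that $V$ is trivial, and that $F$ is the restriction of $\chi(p)f(v)$ with $\chi\in C_c(P)$ and $f\in C_c^\infty(\R^n)$. By translation invariance, the measure of the intersection of $H_p$ with a unit ball is bounded, uniformly in the ball and in $p\in\mathrm{supp}\,\chi$. Hence $\hat F$ depends continuously, in the supremum norm, on $f$ as a Schwartz function. So we may replace $f$ by a Schwartz function whose Fourier transform on $\R^n$ has compact support $C$. By the Poisson formula, $\hat F$ then vanishes outside the image of $\mathrm{supp}\,\chi\times C$.

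The functions $\hat F$ separate points and have no common zero. Surjectivity follows from the Stone--Weierstrass theorem.
\end{proof}

\section{Extension of local systems}

\subsection{}
Let $B$ be locally path connected and $B_0$ dense. Let $\Lambda_0$ be a local system of lattices of rank $n$ on $B_0$. Let $a_i$ and $m_i$ be sections of $\Lambda_0$ and $\Lambda_0^*$ over $N_i\cap B_0$, where $N_i$ is an open neighborhood of $\Delta_i$. We assume that every $b$ has arbitrarily small open neighborhoods $U$ with the following properties.
\begin{itemize}
\item The set $U\cap B_0$ is connected.
\item On $U\cap B_0$ we have $\pair{m_{i'}}{a_i}=0$ for $i,i'\in I_b$, and the condition of Definition \ref{def:datum}(3) holds for all $S\subseteq I_b$.
\item The monodromy on $U\cap B_0$ lies in $1+\fn_b$, where $\fn_b=\sum_{i\in I_b}\R\,a_i\otimes m_i$.
\end{itemize}

\begin{prop}\label{prop:extension}
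After shrinking the $N_i$, these data extend to a Picard--Lefschetz datum on $B$.
\end{prop}
\begin{proof}
Let $U$ be such a neighborhood of $b$, so small that $I_{b'}\subseteq I_b$ for $b'\in U$. A frame of $\Lambda_0\otimes\R$ on $U\cap B_0$ is called \emph{adapted to $b$} if it is obtained from a multivalued flat basis of $\Lambda_0$ by applying a multivalued continuous function with values in $1+\fn_b$. In such a frame the $a_i$ and $m_i$ with $i\in I_b$ are constant.

An \emph{extension} over an open set $W$ is a vector bundle on $W$ which extends $\Lambda_0\otimes\R$ and has, near each $b\in W$, a frame adapted to $b$. We construct an extension over $B$ in two steps.

\emph{Patching.} Let $V,V'$ be extensions over $W$, and let $\rho\colon W\to[0,1]$ be continuous. Near $b$ we have $V'=(1+\nu)V$ for a section $\nu$ of $\fn_b$ over $U\cap B_0$. We put $V'':=(1+\rho\nu)V$. Let $\nu'$ be another choice, made at $b$ or at a nearby point. Then $(1+\nu')^{-1}(1+\nu)=1+\nu-\nu'$ extends to an automorphism of $V$. So does $1+\rho(\nu-\nu')$. Hence $V''$ is a well-defined extension which interpolates between $V$ and $V'$.

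It follows that extensions over two open sets can be patched to one over their union. By applying this successively to a locally finite covering, we see that an extension over $W$ exists as soon as extensions exist locally on $W$.

\emph{Local existence.} We use induction on the cardinality of $I_b$, the case $I_b=\emptyset$ being clear. By the induction hypothesis and patching, there is an extension over $U':=U\setminus\bigcap_{i\in I_b}\Delta_i$. After constant changes of basis, its local adapted frames all come from one multivalued flat basis on $U\cap B_0$. Their transition functions then take values in the vector group $1+\fn_b$. A partition of unity gives a single frame over $U'$ which is adapted to $b$. We use this frame to extend the bundle over $U$. At the new points $b'$ we have $I_{b'}=I_b$, so the result is an extension.

Now let $V$ be an extension over $B$, and let $\tilde B$ be the closure of the set of lattices over $B_0$. In a frame adapted to $b$, all lattices near $b$ lie in the orbit $(1+\fn_b)\Z^n$. This orbit is compact, because $\fn_b$ is spanned by integer matrices. Hence $\tilde B$ is compact, maps onto $B$, and satisfies Definition \ref{def:datum}(2). The sections $a_i$ and $m_i$ extend continuously near $\Delta_i$ and lie in all lattices and dual lattices there. By compactness we can shrink the $N_i$ so that $\pair{m_{i'}}{a_i}=0$ on $N_i\cap N_{i'}$. Condition (3) holds by assumption.
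\end{proof}

\backmatter

\end{document}
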